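# The evolving voter model: persistence on sparse graphs and near-consensus under rewire-to-same

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the evolving voter model of Durrett et al. has a phase transition, from absorption in O(n) steps to absorption in order n² steps, on Erdős–Rényi graphs of every sufficiently large constant mean degree. The slow phase was previously known only for G(n,1/2). Our proof also covers all growing mean degrees. For these we show that, under rewire-to-same and above an absolute threshold for the voting rate, one opinion takes over all but o(n) vertices. This answers a question of Basu and Sly.

## 1. Introduction

Each vertex x of a loopless multigraph on n vertices has an opinion σ(x) ∈ {0,1}. An edge is *discordant* if its ends disagree. At each step, choose a uniform discordant edge and a uniform end of it, the *root*. Call the other end the *leaver*.

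- With probability 1−α, the root copies the leaver's opinion.
- With probability α, the edge is detached from the leaver and attached to a *target*. The target is uniform among the other vertices (*rewire-to-random*), or among the other vertices with the root's opinion (*rewire-to-same*).

As in [2], parallel edges are allowed. The process stops when no edge is discordant or, under rewire-to-same, when an opinion has a single holder. Let τ be the number of steps and π the final minority fraction. We start from G(n,L/n), where L ≤ n, and put
$$\nu=L(1-\alpha)/\alpha .$$

### Previous results

Following Holme and Newman [5], Durrett et al. [3] introduced this model for constant L. They conjectured fast absorption for large α, and τ of order n² for small α. In the slow phase they predicted that π is bounded away from 0 under rewire-to-random, while π ≈ 0 under rewire-to-same.

The best rigorous results are due to Basu and Sly [2], for G(n,1/2) with 1−α = β/n.

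- Absorption is fast for small β.
- For β > β\*(ε), the minority fraction reaches ε before absorption.
- Under rewire-to-random, π is bounded away from 0 for each fixed β.

They ask in [2, §8] what happens on sparser graphs, and whether both opinions keep a positive fraction under rewire-to-same. Their theorem leaves the second question open because β\* depends on ε.

Basak, Durrett and Zhang [1] extended the first and third results to rewire-to-random with L = nᵃ, but treated persistence only through approximations. Later rigorous work concerns rewiring that ignores the opinions [6], or different dynamics on dense graphs [7, 8].

### New results

Both L and α may depend on n. The initial opinions are arbitrary, and may depend on the graph, with minority fraction u+o(1) for a fixed u ∈ (0,1/2]. "Whp" means with probability tending to 1.

**Theorem.** The following hold for both rewiring rules.

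**(a)** If L ≥ L₁(u) and ν ≤ 10⁻³, then whp τ ≤ 16uLn and π = u+o(1).

**(b)** For each ε ∈ (0,u) there are L₀(ε) and ν₀ with the following property. If L ≥ L₀(ε) and ν₀ ≤ ν ≤ n/log⁴n, then whp the minority fraction falls below ε before absorption. Under rewire-to-random, ν₀ depends only on ε. **Under rewire-to-same, ν₀ is an absolute constant.**

Until absorption, the number of ones is a lazy simple random walk that moves with probability 1−α. In case (b), τ therefore lies whp between the exit times of this walk from (εn,(1−ε)n) and from (0,n). Optional stopping also gives Eπ ≤ ε+o(1). This proves two corollaries.

**Corollary 1 (sparse phase transition).** Fix a sufficiently large L. For either rule there are 0 < α₋ < α₊ < 1, with 1−α± of order 1/L, such that for fixed α:

- if α > α₊, then τ = O(n) whp;
- if 0 < α < α₋, then τ/n² is tight in (0,∞).

**Corollary 2 (near-consensus).** Under rewire-to-same, let L → ∞ at any rate and ν₀ ≤ ν ≤ n/log⁴n. Then π → 0 in probability, and (1−α)τ/n² converges in law to the exit time from (0,1) of Brownian motion started at u. This applies to the model of [2] for every fixed β ≥ 2ν₀.

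We do not prove that the transition is sharp, and we do not treat small L. For rewire-to-same at fixed L, we obtain a bound on Eπ that vanishes as L → ∞, which is weaker than the conjectured π → 0.

### Method

The starting point is an idea of Gkogkas, Kuehn and Xu [4], developed for adaptive Kuramoto networks. Given the vertex trajectories, the edge measure solves a linear equation. Variation of constants then gives lower bounds on the network, and Gronwall's inequality transfers them to the finite system. We do this in the cut norm (§4), and obtain a Doeblin condition for the evolving graph (§6). Under rewire-to-same, its constant does not depend on the minority fraction.

At bounded L, some vertices have atypically large degree, and over long times they might absorb all the edges. Section 5 excludes this. The outer loop, in which a good graph mixes the opinions and mixed opinions keep the graph good, follows the plan of [2].

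## 2. Notation and concentration

For functions and kernels on the vertex set V, put
$$\|f\|=\frac1n\sum_x|f(x)|,\qquad \langle f,f'\rangle=\frac1n\sum_x f(x)f'(x),\qquad \|X\|_\square=\max_{|f|\le1}\|Xf\|,$$
where (Xf)(x) = ∑ᵧX(x,y)f(y). We write |B| for the *fraction* of vertices in B, and ∘ for the entrywise product. The *mass* of a set of edges, paths or steps is its cardinality divided by nL.

Let W(x,y) be the number of xy edges divided by L. Let Vᵢ be the set of vertices with opinion i, and J(x,y) = 1{σ(x)≠σ(y)}. Define
$$d=W1,\quad D=(J\circ W)1,\quad p_i=|V_i|,\quad p=\min(p_0,p_1),$$
$$\operatorname{vol}(B)=\langle d,1_B\rangle,\quad w(B,B')=\langle1_B,W1_{B'}\rangle,\quad z=w(V_0,V_1).$$

Put H(β) = β log(e/β)/L + n^(−1/2). Chernoff's inequality and a union bound show that the following hold initially with probability 1−n^(−ω(1)). We have ‖d₀‖ = 1+o(1), and for all β and all |B|,|B′| ≤ β,
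$$\|W_0-\tfrac1n\|_\square\le CL^{-1/2},\quad \operatorname{vol}_0(B)\le1.1|B|+CH(\beta),\quad w_0(B,B')\le C\big(|B||B'|+H(\beta)\big).\tag{1}$$

Except in §3 we use continuous time. Put ρ = 1/ν. Each oriented discordant edge produces a vote at rate 1/L and a rewiring at rate ρ. Thus x flips at rate D(x). It is the root of a rewiring at rate ρLD(x), and the leaver at the same rate.

For an adapted process X, let 𝓛X be its drift. Let |𝓛|X be the sum of rate × |jump| over all possible steps.

**Lemma 1.** Suppose the jumps of X are at most b in absolute value. Fix s, κ ∈ (0,1] and r > 0. With probability at least 1−2e^(−κr/b), for all t ≥ s,
$$\Big|X_t-X_s-\int_s^t\mathcal LX\Big|\le\kappa\int_s^t|\mathcal L|X+r .$$

*Proof.* We have eˣ−1 ≤ x+κ|x| for |x| ≤ κ. Hence
$$\exp\Big(\frac\kappa b\Big[\pm\Big(X_t-X_s-\int_s^t\mathcal LX\Big)-\kappa\int_s^t|\mathcal L|X\Big]\Big)$$
are supermartingales. Apply the maximal inequality. ∎

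## 3. Proof of part (a)

Work in discrete time with ordinary degrees. Let Z count the discordant edges, and set
$$Y=Z+\frac\nu{2L}\sum_x(\deg x-L)^2,\qquad N=\lfloor16uLn\rfloor .$$

For L ≥ L₁(u), (1) shows that any 1.2un vertices have initial total degree at most 2uLn. Chebyshev's inequality gives ∑(deg x−L)² ≤ 2nL whp. So Y₀ ≤ 3uLn.

During the first N steps, whp at most 0.1un votes occur. Each vertex is then the target with probability at most 2/(un) per step, so whp all degrees stay below L log n. Stop the process if either bound fails.

The initially smaller class keeps between 0.8un and 1.2un vertices, with total degree at most 2uLn+N. The other class keeps at least n/3 vertices. So the expected degree of a target is at most 30L.

A vote increases Z by at most deg(root). A rewiring never increases Z, and decreases it with probability at least 0.4, since the root has each opinion with probability 1/2. It increases ∑(deg x−L)² by at most 2deg(target)−2deg(leaver)+2.

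The root and the leaver have the same law, and αν/L = 1−α. Their contributions therefore cancel, and before absorption
$$E[\Delta Y\mid\text{past}]\le\alpha\big(-0.4+\tfrac\nu L(30L+1)\big)\le-\tfrac14 .$$

The martingale part of Y has variance O(NL log²n) = o(n²L²). Since Y ≥ 0 and N/4−Y₀ ≥ uLn−1, whp τ ≤ N. Finally, O(n) random walk steps change p by o(1) whp. ∎

## 4. Variation of constants

### Conventions for part (b)

Fix ε. It suffices to find ρ₀ such that, along every sequence with L → ∞ and log⁴n/n ≤ ρ ≤ ρ₀, the failure probability is eventually at most 1/n. Indeed, if no L₀(ε) existed, a diagonal argument would produce a sequence violating this.

So assume L → ∞ and ρ ≤ 10⁻³. From now on "degree" means d. We distinguish two kinds of constants:

- C may depend on ε;
- c > 0 is **absolute under rewire-to-same**, and may depend on ε under rewire-to-random.

Neither depends on ρ, or on the parameter δ introduced in §6. For functions on V, write
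$$f\succeq_\lambda f'\quad\text{if}\quad\|(f'-f)_+\|\le C\lambda+o(1),$$
and write ⪰ for ⪰₀. All errors are uniform in the times, sets and functions concerned.

Let ζ₀ be the first time that p < ε or z < ε/10, capped at n². Each use of Lemma 1 below fails with probability n^(−ω(1)), even after a union bound over starting times in n⁻¹ℤ∩[0,n²]. We work on the event that all of them, and (1), hold. Rounding a starting time to this grid does not affect the estimates.

For example, Lemma 1 with κ = log³n/n and r = 1/log n shows that
$$p_i\text{ varies by }o(1)\text{ on intervals of length }C/\rho.\tag{2}$$

Let ρLg\*(x) be the rate at which x is the target. Before ζ₀, any given root chooses any given target with probability at most C/n, and
$$z-D(x)/n\le g^*(x)\le C.\tag{3}$$

Up to errors O(1/n) in cut norm and in ‖·‖ respectively, we have 𝓛W = −2ρJ∘W+ρS and g\* = g, where:

| Rule | S(x,y) | g(x) |
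|---|---|---|
| random | (D(x)+D(y))/n | 2z |
| same | (D(x)+D(y))·1{σ(x)=σ(y)}/(n p_{σ(x)}) | z/p_{σ(x)} |

**Lemma 2.** Let a ≤ t ≤ ζ₀ and ρ(t−a) ≤ 1/ε. Take Γₐ = Wₐ, or alternatively Γ₀ ≡ 1/n when a = 0. Define
$$E_{s,t}(x,y)=e^{-2\rho\int_s^tJ_r(x,y)\,dr},\qquad \Gamma_t=E_{a,t}\circ\Gamma_a+\rho\int_a^tE_{s,t}\circ S_s\,ds.\tag{4}$$
Then ‖Wₜ−Γₜ‖_□ = o(1). Moreover, for all f ∈ [0,1]^V,
$$W_tf\succeq e^{-2\rho(t-a)}W_af,\qquad d_t\preceq d_a+\rho\int_a^tg_s\,ds.\tag{5}$$

*Proof.* Let M be the martingale part of W. For f,f′ ∈ {±1}^V, the process ⟨f,Wf′⟩ has jumps at most 4/(nL), and its |𝓛| is at most 8ρ. Apply Lemma 1 with κ = L^(−1/2) and r = 8L^(−1/2). A union bound over the 4ⁿ pairs gives ‖Mₜ−Mₐ‖_□ = o(1).

We have J = (1−v⊗v)/2 with v = 2σ−1, so ‖J∘X‖_□ ≤ ‖X‖_□. Since Γ′ = −2ρJ∘Γ+ρS, Gronwall's inequality gives the first claim. Then (5) follows from S ≥ 0 and 𝓛d = ρ(g\*−D). ∎

Because this estimate is in cut norm, we may test it against sets that depend on the whole trajectory.

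## 5. Edges do not concentrate

Put γ = L^(−1/4).

**Proposition 3.** Let t < ζ₀ and β ∈ [1/n,1]. If f,f′ ∈ [0,1]^V and ‖f‖,‖f′‖ ≤ β, then
$$\langle f,W_tf'\rangle\le C(\beta^{3/2}+\gamma).$$
Moreover, the edges on pairs with Wₜ(x,y) > γ^(1/4) have mass o(1).

We first show that short paths with low-degree ends do not last. Call a path *intact* until one of its edges is rewired.

**Lemma 4.** At an integer time s, choose from the past a family of edge-disjoint paths of length one or two, each with distinct ends. Let m be its mass, and let Λ ≥ 1. Let mₜ^Λ be the mass of those paths that are intact at time t and have both ends of degree at most Λ. Then, with probability 1−n^(−ω(1)),
$$\rho\int_s^{\zeta_0}m_t^\Lambda\,dt\le C\Lambda(m+n^{-1/2}).$$

*Proof.* For a path with ends y,y′, let Σ, D̄ and ḡ be the sums of d, D and g\* over these two ends. Put
$$I=J(y,y'),\qquad F=(1+\Sigma/\Lambda)^{-1/2},\qquad G=F/(\Lambda+\Sigma).$$
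Let Y = F+ρ(1−I)G while the path is intact, and Y = 0 afterwards. Three effects contribute to its drift.

- Σ falls by 1/L at rate ρLD̄ and rises by 1/L at rate ρLḡ. Here −∂Y/∂Σ lies between G/2 and (1+3ρ)G/2.
- I switches at rate D̄, which contributes (2I−1)ρGD̄.
- The path is destroyed at some rate k. If I = 1, it contains a discordant edge, so k ≥ 2ρI. Since F ≥ GD̄, we get kF ≥ 2IρGD̄.

Set R = ρG(D̄+ḡ)+kF. Using 2IρGD̄ ≤ ρGD̄/4+7kF/8, we obtain
$$\mathcal LY\le\rho G\big(0.51\bar D-0.49\bar g+(2I-1)\bar D\big)-0.99kF\le-R/10,\qquad|\mathcal L|Y\le2R.$$

Let X = ∑Y/(nL), summed over the family. At most Ld(y) intact paths end at y, and each has G ≤ 1/d(y). So X has jumps at most C/n. Lemma 1 with κ = 1/40 gives
$$\int_s^{\zeta_0}\frac1{nL}\sum_{\text{intact}}R\le20\,(2m+n^{-1/2}).$$
By (3), D̄+ḡ ≥ z ≥ ε/10. Hence R ≥ ρ/(CΛ) whenever Σ ≤ 2Λ. ∎

*Proof of Proposition 3.* We use Lemma 4 only polynomially many times. Define
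$$\psi(\Lambda)=\sup_{t<\zeta_0}\|(d_t-\Lambda)_+\|,\qquad v(B)=\sup_{t<\zeta_0}\operatorname{vol}_t(B).$$
Then v(B) ≤ Λ|B|+ψ(Λ) for every Λ.

**Step 1: old edges.** At any time, the edges with an end of degree above 2Λ have mass at most 2ψ(Λ). By Lemma 4, in time CΛ/ρ a family of intact edges of mass m shrinks to mass at most m/2+2ψ(Λ)+n^(−1/2). Iterating, the edges not rewired during an interval of length A/ρ have mass at most
$$C\big(2^{-A/(C\Lambda)}+\psi(\Lambda)+n^{-1/2}\big).$$

**Step 2: new edges.** Let |B|,|B′| ≤ β, and consider an interval of length at most A/ρ, with A ≥ 1. Apply Lemma 1 to each of the counts below, with κ = 1/2 and r = CH(β). This choice pays for the union bound over the sets.

The rewirings with target in B have mass at most C(A|B|+H(β)). Since vol(B) ≥ 0, those with leaver in B have mass at most v(B) more than this. Comparing the latter count with its compensator gives
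$$\rho\int\langle D,1_B\rangle\le C\big(v(B)+A|B|+H(\beta)\big).$$

The rewirings with root in B and target in B′ have compensator at most C|B′| times this integral. The same holds with B and B′ exchanged. We bound the edges not rewired in the interval by Step 1, or by (1) if t < A/ρ. For all t < ζ₀ this yields
$$w_t(B,B')\le C\Big(|B'|v(B)+|B|v(B')+A|B||B'|+H(\beta)+\psi(\Lambda_1)+2^{-A/(C\Lambda_1)}\Big),\tag{6}$$
where Λ₁ is any power of two.

**Step 3: high degrees decrease.** Let Λ ≤ n be a large power of two. Put
$$\Psi_t=\|(d_t-\Lambda)_+\|,\qquad\beta=4\psi(\Lambda/2)/\Lambda,\qquad\beta'=2\Lambda^{-1/2}\ge\beta.$$
At all times before ζ₀, we have |{d > Λ−1}| ≤ β and |{d > √Λ}| ≤ β′. Let 𝓔 be the supremum of wₜ(B,B′) over t < ζ₀, |B| ≤ β and |B′| ≤ β′.

At an integer time s, let B = {dₛ > Λ}. Select ⌊L(dₛ(x)−Λ)⌋ edges at each x ∈ B, and discard those whose other end has degree above √Λ. Pair the rest greedily into paths y–x–y′ with y ≠ y′. The unpaired edges at x all lead to one vertex, so there are at most L√Λ of them. The paths therefore have mass
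$$m\ge\tfrac12\big(\Psi_s-\mathcal E-2\sqrt\Lambda\,\beta\big).$$

At any later time, the intact paths with an end of degree above √Λ have mass at most 𝓔. Let t = s+⌈C√Λ/ρ⌉ with C large, and suppose t < ζ₀. By Lemma 4, paths of mass at least m/2−𝓔−n^(−1/2) are destroyed by time t.

At each destruction, the middle vertex is the leaver with probability 1/2. By Lemma 1 this happens for at least a quarter of the destructions, up to mass Cn^(−1/2). All these losses count against Ψ, because we selected only as many edges at x as its excess degree.

They can be offset only by rewirings whose target lies in B or has degree above Λ−1. These have mass at most C(√Λβ+n^(−1/2)). Hence
$$\Psi_t\le\tfrac{15}{16}\Psi_s+C\big(\mathcal E+\sqrt\Lambda\,\beta+n^{-1/2}\big).$$
At intermediate times, Ψ exceeds Ψₛ by at most the same error. Also Ψ₀ ≤ CH(β′) by (1). Iteration gives
$$\psi(\Lambda)\le C\big(\mathcal E+\sqrt\Lambda\,\beta+H(\beta')\big).\tag{7}$$

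**Step 4: solving the recursion.** Bound 𝓔 by (6), with A = Λ^(5/4) and Λ₁ ∈ [Λ^(9/8),2Λ^(9/8)). Here v(B) ≤ 3ψ(Λ/2), v(B′) ≤ 2 and H(β′) ≤ CγΛ^(−1/4). With ϖ(Λ) = Λ⁻⁶+γΛ^(−1/4), inequality (7) becomes
$$\psi(\Lambda)\le C\big(\Lambda^{-1/4}\psi(\Lambda/2)+\psi(\Lambda_1)+\varpi(\Lambda)\big).$$

Since ψ vanishes on [n,∞), the supremum s\* of ψ/ϖ over powers of two is finite. We have ϖ(Λ/2) ≤ 64ϖ(Λ) and ϖ(Λ₁) ≤ Λ^(−1/32)ϖ(Λ). So ψ/ϖ ≤ s\*/2+C once Λ exceeds a constant, and ψ/ϖ ≤ C below that constant. Thus ψ ≤ Cϖ.

Now let β be arbitrary, and take A = β^(−1/2) and Λ₁ ≍ β^(−1/4). For |B|,|B′| ≤ β we get v(B) ≤ C(β^(3/4)+γ), and then (6) gives wₜ(B,B′) ≤ C(β^(3/2)+γ). Convexity extends this to functions.

Finally, take a maximal matching of pairs with Wₜ(x,y) > γ^(1/4). If it covered more than a fraction β = γ^(2/3) of V, a submatching would cover a set B with |B| ≤ β and wₜ(B,B) ≥ γ^(11/12)/2. This contradicts the bound just proved. So the covered set has volume o(1), and it meets every such pair. ∎

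## 6. Good times and mixing

Put K = 10⁴, η = 10⁻⁴, and
$$\chi(x)=\int_0^x\min\{1,(y-16)_+\}\,dy,\qquad\theta^i_{a,s}(x)=\rho\int_a^s1\{\sigma_r(x)=i\}\,dr.$$
Note that x ≤ 17+χ(x). We will choose an integer T, and then ρ₀, depending only on the constants c. After that we choose δ > 0 small depending on ε.

Call a time s < n² *good* if p ≥ ε and the following hold for i = 0,1:

- **(G1)** ‖χ(d)‖ ≤ δ.
- **(G2)** ‖(pᵢd/2−W1_{Vᵢ})₊‖ ≤ √δ.
- **(G3)** vol(Vᵢ) ≤ 2pᵢ.
- **(G4)** |Vᵢ∩{θⁱ_{a,s} > K}| ≤ pᵢ/1000 for all a ∈ [0,s] with ρpᵢ(s)·(s−a) ≤ 2.

At a good time, (G2) gives vol(Vᵢ) ≥ pᵢ/2−√δ−o(1). A second use of (G2) gives z ≥ p/9. Together with (G1), the same argument shows that
$$\langle D,1_{V_i\setminus F}\rangle\ge p/16\quad\text{whenever }|V_i\cap F|\le p_i/100.\tag{8}$$
Indeed, vol(Vᵢ∖F) ≥ 0.3pᵢ, and D = W1_{V₁₋ᵢ} on Vᵢ.

By (G3), z ≤ 2p. For both rules it follows that
$$g\le2,\qquad g(x)\le4p_{1-\sigma(x)}.\tag{9}$$

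For the rest of this section, assume that all times in [0,t] are good. Say opinion 1 is the minority at time t, and put
$$p=p_1(t),\quad\ell=\frac1{\rho p},\quad a=(t-\ell)_+,\quad\theta=\theta^1,\quad Q=\{\theta_{a,t}\le2K\}.$$
By (2) and Markov's inequality, |Qᶜ| ≤ 1/K. We use (4) from time a, with Γ₀ ≡ 1/n if a = 0. A discordant pair contains a vertex of opinion 1, so
$$E_{s,t}(x,y)\ge e^{-2\theta_{s,t}(x)-2\theta_{s,t}(y)}.\tag{10}$$

**Lemma 5.** If |F| ≤ ε/1000, then Wₜ1_{Q∖F} ⪰ c. In particular, dₜ ⪰ c.

*Proof.* Let Q′ = Q∖F. By Lemma 2, it suffices to show that Γₜ1_{Q′}(x) ≥ c for all but o(n) vertices x. By (10), weight placed on (x,y) at time s keeps a fraction at least e^(−2−4K) at time t, provided y ∈ Q and θ_{s,t}(x) ≤ 1.

*Case 1: θ_{a,t}(x) ≤ 1.* If a = 0, the initial term of (4) suffices. Otherwise x has opinion 0 for a total time of at least ℓ−1/ρ ≥ ℓ/2. At these times, (8) and (2) give S1_{Q′}(x) ≥ ⟨D,1_{V₀∩Q′}⟩ ≥ p/20. The total weight placed is at least 1/40.

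*Case 2: θ_{a,t}(x) > 1.* Choose b with θ_{b,t}(x) = 1. At the times s ∈ [b,t] when x has opinion 1, consider the source weight from x to
$$\{y\in V_1(s)\setminus F:\ \theta_{a,s}(y)\le K\}.$$
By (G4) and (8), this set carries D-mass at least p/20. The total source weight is therefore at least 1/21 under rewire-to-same, because S contains the factor 1/p₁. Under rewire-to-random it is at least ε/20. **This is the only place where the constants c acquire a dependence on ε.**

If half of this weight goes to vertices of Q, we are done. Otherwise, consider weight placed at time s on some y ∉ Q. Put
$$\varphi(r)=\rho\int_s^r1\{\sigma(x)=0,\ \sigma(y)=1\}.$$
Then φ(t) ≥ K−1 and E_{s,r}(x,y) ≥ e^(−2−2φ(r)). Each unit of this weight therefore contributes at least ∫e^(−2−2φ)dφ ≥ e⁻²/3 to
$$\rho\int_b^t1\{\sigma_r(x)=0\}\,\big(\Gamma_r1_{V_1(r)}\big)(x)\,dr.$$

So this integral is at least c. By Lemma 2 and Markov's inequality, ρ∫ₐᵗ|(Γᵣ−Wᵣ)1_{V₁(r)}|(x)dr = o(1) for all but o(n) vertices x. For these vertices,
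$$\rho\int_b^t1\{\sigma_r(x)=0\}D_r(x)\,dr\ge c.$$
Whenever x has opinion 0, we have S1_{Q′}(x) ≥ D(x)|V₀∩Q′| ≥ D(x)/3. Hence weight at least c is placed on Q′ during [b,t]. ∎

Let U = {dₜ ≤ 34}, and let Ŵ equal Wₜ on U×U and 0 elsewhere. By (G1), vol(Uᶜ) ≤ 2δ, so ‖Wₜ−Ŵ‖_□ ≤ 4δ. Put Δ = Ŵ−diag(Ŵ1) and Pᵣ = e^(rΔ). Each Pᵣ is doubly stochastic.

**Lemma 6.** There is an integer T₀, depending only on the constants c, such that
$$P_rf\succeq_\delta(1-\eta/2)\|f\|$$
for all r ≥ T₀ and all f ∈ [0,1]^V with ‖f‖ ≥ ε.

*Proof.* **Step 1.** We claim that there is j ∈ {1,2} such that, for all f ∈ [0,1]^V supported in Q,
$$\widehat W^jf\succeq_{\sqrt\delta}c\|f\|1_Q.\tag{11}$$

If a = 0, this follows from the initial term of (4) and from (10). Suppose a > 0. For s ∈ [a,t], Lemma 5 at time s and (G2) give
$$W_s1_{V_i(s)}\succeq_{\sqrt\delta}cp,\qquad D_s\succeq_{\sqrt\delta}cp.$$
Under both rules, S(x,y) ≥ D(x)1{σ(x)=σ(y)}/n.

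If p ≤ 1/(8K), any two vertices of Q both have opinion 0 for a total time of at least ℓ−4K/ρ ≥ ℓ/2. Then (4) and (10) give (11) with j = 1.

If p > 1/(8K), all the factors E_{s,t} are at least e^(−16K). At each time s, choose an opinion class Vˢ that carries at least half of f. Put f′ = ℓ⁻¹∫ₐᵗ1_{Vˢ}ds. By (4) and (5) respectively,
$$W_tf\succeq_{\sqrt\delta}c\|f\|f',\qquad W_tf'\succeq\frac{e^{-16K}}\ell\int_a^tW_s1_{V^s}\,ds\succeq_{\sqrt\delta}c.$$
We may replace Wₜ by Ŵ in both bounds. Since Ŵ is positive and has operator norm at most 34 for ‖·‖, composing them gives (11) with j = 2.

**Step 2.** We now improve the error from √δ to δ. Let f ∈ [0,1]^V with ‖f‖ ≥ δ^(1/4), and put f₁ = 1_Q Ŵf/34. By symmetry and Lemma 5,
$$\|f_1\|=\langle f,\widehat W1_Q\rangle/34\ge c\|f\|.$$
By (11), Ŵʲf₁ ≥ c‖f‖ on Q∖F, for a set F with |F| ≤ Cδ^(1/4) ≤ ε/1000. Applying Lemma 5 again gives Ŵ^(j+2)f ⪰_δ c‖f‖. Since P₁ ≥ e⁻³⁴e^Ŵ entrywise,
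$$P_1f\succeq_\delta c\|f\|.\tag{12}$$

**Step 3.** Take the constant c from (12), with c ≤ 1/2, and choose T₀ with (1−c)^(T₀) ≤ η/2. For ‖f‖ ≥ ε, put λₖ = (1−(1−c)ᵏ)‖f‖.

For k ≤ T₀, the function (Pₖf−λₖ)₊ has norm at least (1−c)ᵏ‖f‖ ≥ δ^(1/4). Applying (12) to it shows inductively that Pₖf ⪰_δ λₖ. The bound persists after time T₀, because Pᵣ is doubly stochastic. ∎

## 7. Goodness persists

Put T = 2T₀ and h = 2ρ(T+1). Choose ρ₀ ≤ 10⁻³ so that, for all ρ ≤ ρ₀, we have 35h(T+1) ≤ η/4 and h is at most half the constant in Lemma 5. **Under rewire-to-same, T and ρ₀ are absolute.**

**Lemma 7.** Suppose s ≥ T and all times in [0,s) are good. Let k = ⌊s⌋−T. For i = 0,1 there is a function rᵢ, with 0 ≤ rᵢ ≤ C and ‖rᵢ‖ ≤ Cδ, such that
$$W_s1_{V_i(s)}\succeq p_id_s/2-W_kr_i.\tag{13}$$
Also, for any prescribed polynomial-size family of functions f ∈ [0,1]^V determined by time k,
$$\langle1_{V_i(s)},f\rangle\le p_i(\|f\|+2\eta).\tag{14}$$

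*Proof.* Take U and Δ at time k, and put ξᵣ = 1_{Vᵢ(r)}. Then dξ = (Wξ−d·ξ)dr+dM for a martingale M.

By (5) and (9), on [k,s] we have Wᵣξᵣ ⪰ (1−h)Wₖξᵣ and dᵣ ⪯ dₖ+h. So on U, up to an error of norm o(1), the drift of ξ is at least 𝒜ξ−b, where
$$\mathcal A=(1-h)\Delta-35h,\qquad b=1_UW_k1_{U^c}.$$
Here 0 ≤ b ≤ 34 and ‖b‖ ≤ 2δ.

The semigroup e^(r𝒜) is positive, contracts both ‖·‖ and the supremum norm, and preserves functions supported on U. Variation of constants and Lemma 6 therefore give
$$\xi_s\ge(1-\eta)p_i-r_i+N-e,\qquad N=\int_k^se^{(s-r)\mathcal A}1_U\,dM_r.\tag{15}$$
The error e is supported on U and has norm o(1). The function rᵢ is the sum of 1_{Uᶜ}, the shortfall in Lemma 6, and the integral of e^((s−r)𝒜)b. It satisfies the stated bounds.

To estimate N, round s in the exponent to the grid, at cost o(1) in norm. Then N is a martingale in its upper limit of integration. Flips occur at total rate at most 2n, and each changes N by a vector supported on U with absolute sum at most 1.

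Lemma 1, with κ = r = n^(−1/3), gives ⟨N,1−f⟩ = o(1). Test (15) against 1−f, and use ‖ξₛ‖ = pᵢ. This proves (14).

Next put γ₁ = γ^(1/4), and let W♭ be Wₖ with all entries above γ₁ set to zero. By Proposition 3, ‖W♭1−dₖ‖ = o(1).

Each jump of W♭N has entries at most γ₁ in absolute value, and absolute sum at most 34. Its sum of squares is thus at most 34γ₁. The function (γ₁+x²)^(1/2) has second derivative at most γ₁^(−1/2). Hence
$$\big\|\big(\gamma_1+(W^\flat N)^2\big)^{1/2}\big\|$$
starts at √γ₁, has drift at most 34√γ₁, and has jumps at most 34/n. Lemma 1 gives ‖W♭N‖ = o(1). Also ‖W♭e‖ ≤ 34‖e‖ = o(1). So by (5) and (15),
$$W_s\xi_s\succeq(1-h)W^\flat\xi_s\succeq\tfrac34p_id_k-W_kr_i.$$
Finally, dₛ ⪯ dₖ+h ⪯ 3dₖ/2 by Lemma 5. This proves (13). ∎

### Proof of part (b)

Let ζ be the infimum of the times that are not good. Since z ≥ p/9 at good times, ζ ≤ ζ₀. Suppose that ζ < n² and p(ζ) ≥ ε. We verify (G1)–(G4) for every s ≤ ζ.

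**Early times.** For s < T, Lemma 2 and (9) give Wₛ1_{Vᵢ} ⪰ (1−h)pᵢ and dₛ ⪯ 1+h. So ‖χ(dₛ)‖ = o(1), and (G2) and (G3) hold. The sets in (G4) are empty. From now on let s ≥ T and k = ⌊s⌋−T.

**(G2).** By (G1) at time k,
$$\|W_kr_i\|=\langle d_k,r_i\rangle\le17\|r_i\|+C\delta\le C\delta.$$
For small δ this is below √δ/2, and (13) applies.

**(G3).** Apply (14) to f = min(dₖ,17)/17. This gives volₛ(Vᵢ) ≤ pᵢ(1+34η+h)+δ+o(1) < 2pᵢ.

**(G4).** If a > k, the set in (G4) is empty. Otherwise,
$$\{\theta^i_{a,s'}>K\}\subseteq\{\theta^i_{\lfloor a\rfloor,k}>K-1\}\qquad\text{for all }s'\le s+1.$$
The set on the right is determined at time k. By (2) and Markov's inequality, it has size at most 3/K. By (14), it meets Vᵢ(s) in a set of size at most pᵢ/2000.

**(G1).** Let X = ‖χ(d)‖ and s < ζ. Taylor's formula gives 𝓛X = ρ⟨χ′(d),g−D⟩+o(ρ). Wherever χ′(d) > 0, we have d > 16. So (9) and (13) yield
$$\mathcal LX/\rho\le-\tfrac\varepsilon4\langle\chi'(d),d\rangle+\langle\chi'(d),W_k(r_0+r_1)\rangle+o(1).$$

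Put β = max(‖χ′(d)‖,δ). Since (χ′)² ≤ 2χ, we have β ≤ √(2δ). By Proposition 3 at time k, the second term is at most Cβ^(3/2)+o(1). If X ≥ δ/2, then ⟨χ′(d),d⟩ ≥ max(X,‖χ′(d)‖) ≥ β/2. For small δ it follows that
$$\mathcal LX\le-\rho\varepsilon\delta/10\quad\text{whenever }X\ge\delta/2.$$
Also |𝓛|X ≤ 3ρ, and the jumps of X are at most 2/(nL). Apply Lemma 1 with κ = εδ/30 and r = n^(−1/2) to each excursion above δ/2. This gives X ≤ δ/2+o(1) on [0,ζ].

**Conclusion.** The time ζ is therefore good. So are all times slightly after it, because the configuration is piecewise constant and our bound for (G4) allowed s′ > s. This contradicts the definition of ζ. Hence either p(ζ) < ε or ζ = n².

If ζ = n², then flips occur at rate 2nz ≥ 2εn/9 throughout [0,n²). By Lemma 1 there are at least εn³/10 of them. A simple random walk stays in [0,n] for that many steps with probability at most e^(−n/C).

So with probability 1−n^(−ω(1)), the minority fraction falls below ε before absorption. This proves (b), with ν₀ = 1/ρ₀. ∎

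## References

1. A. Basak, R. Durrett and Y. Zhang, *The evolving voter model on thick graphs*, arXiv:1512.07871.
2. R. Basu and A. Sly, *Evolving voter model on dense random graphs*, Ann. Appl. Probab. 27 (2017), 1235–1288; arXiv:1501.03134.
3. R. Durrett, J. P. Gleeson, A. L. Lloyd, P. J. Mucha, F. Shi, D. Sivakoff, J. E. S. Socolar and C. Varghese, *Graph fission in an evolving voter model*, Proc. Natl. Acad. Sci. USA 109 (2012), 3682–3687.
4. M. A. Gkogkas, C. Kuehn and C. Xu, *Continuum limits for adaptive network dynamics*, arXiv preprint, September 2021.
5. P. Holme and M. E. J. Newman, *Nonequilibrium phase transition in the coevolution of networks and opinions*, Phys. Rev. E 74 (2006), 056108.
6. L. Avena, R. Baldasso, R. S. Hazra, F. den Hollander and M. Quattropani, *The voter model on random regular graphs with random rewiring*, arXiv:2501.08703.
7. S. Athreya, F. den Hollander and A. Röllin, *Co-evolving vertex and edge dynamics in dense graphs*, arXiv:2504.06493.
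8. S. Baldassarri, P. Braunsteins, F. den Hollander and M. Mandjes, *Opinion dynamics on dense dynamic random graphs*, arXiv:2410.14618.
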